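\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Strong edge-colouring of random graphs via sparse layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The strong chromatic index $\chi'_s(G)$ is the least number of induced
matchings that partition the edges of $G$. We determine its asymptotic value
for random graphs. For $G \sim G(n,p)$ with $np \geq (\log n)^{1/3}$ and $p$
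bounded away from $1$, we prove that asymptotically almost surely
\[
\chi'_s(G) = (1+o(1)) \max\Bigl\{\Delta(G),\
\frac{\binom{n}{2}p}{\log_{1/(1-p)}(np)}\Bigr\}.
\]
Smaller $p$ were settled by Frieze, Krivelevich, and Sudakov (2005), whose
upper bound for constant $p$ exceeded the true value by a factor $3/2$.

Additionally, we prove the corresponding formula for random bipartite graphs of
bounded aspect ratio, and we show that random $d$-regular graphs have strong
chromatic index $(\tfrac12 + o_d(1))\,d^2/\log d$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two edges of a graph $G$ \emph{conflict} if they have a common endpoint or if
some edge of $G$ joins them. A set of edges without conflicts is an
\emph{induced matching}, and a \emph{strong edge-colouring} is a partition of
$E(G)$ into induced matchings. The \emph{strong chromatic index} $\chi'_s(G)$
is the least number of parts in such a partition.

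The worst case is the subject of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture
$\chi'_s(G) \leq \tfrac54\Delta(G)^2$ (see~\cite{FGST}), and of its bipartite
counterparts due to Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST} and to
Brualdi and Quinn Massey~\cite{BQM}. For large maximum degree, the bound
$1.73\,\Delta^2$ of Davey, Hurley, de~Joannis~de~Verclos, Kang, and
Volec~\cite{DHJKV} has been lowered to $1.3332\,\Delta^2$ by Wang~\cite{Wang},
and Luo, Yu, and Zhou~\cite{LYZ} have proved both bipartite conjectures
asymptotically. We do not settle these conjectures or improve these worst-case
bounds. We resolve the other question taken up in~\cite{DHJKV}, that of the
value of $\chi'_s$ on a random graph.

Write $b := 1/(1-p)$. All logarithms without a base are natural, and a.a.s.\
stands for asymptotically almost surely. The strong chromatic index of $G(n,p)$
was studied by Palka~\cite{Palka} ($O(\Delta)$ for $p = \Theta(1/n)$), by
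Vu~\cite{Vu} ($O(\Delta^2/\log\Delta)$ for
$(\log n)^{1+\delta} \leq np \leq n^{1-\delta}$), and by Czygrinow and
Nagle~\cite{CN} ($(1+o(1))\,n^2p/\log_b n$ as an upper bound for constant $p$).
The closest prior work is that of Frieze, Krivelevich, and Sudakov~\cite{FKS}.
For constant $p$ they proved the upper bound $(\tfrac34+o(1))\,n^2p/\log_b n$,
while the size of a largest induced matching gives the lower bound
$(\tfrac12-o(1))\,n^2p/\log_b n$. For
$np < \tfrac{1}{100}\sqrt{\log n/\log\log n}$ they proved that a.a.s.\
$\chi'_s$ equals the maximum of $\deg(u)+\deg(v)-1$ over the edges $uv$. We are
not aware of an earlier asymptotic formula for any $p$ with
$np \geq \sqrt{\log n}$.

Our main result gives the answer throughout the remaining range. It is the
analogue, for strong edge-colouring, of the theorems of
Bollob\'as~\cite{Bol88} and {\L}uczak~\cite{Luc} on the chromatic number.

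\begin{theorem}[binomial random graphs]
\label{thm:general}
Fix $p_0 < 1$, and let $p = p(n)$ satisfy $(\log n)^{1/3}/n \leq p \leq p_0$.
For $G \sim G(n,p)$, a.a.s.
\[
\chi'_s(G) = (1+o(1)) \max\Bigl\{\Delta(G),\
\frac{\binom{n}{2}p}{\log_b(np)}\Bigr\}.
\]
\end{theorem}

\begin{theorem}[random bipartite graphs]
\label{thm:bipartite}
Fix $p_0 < 1$ and $C_{\mathrm{ar}} \geq 1$. Let $n = n_A + n_B$ with
$\max(n_A,n_B) \leq C_{\mathrm{ar}}\min(n_A,n_B)$, and let
$(\log n)^{1/3}/n \leq p \leq p_0$. For $G \sim G(n_A,n_B,p)$, a.a.s.
\[
\chi'_s(G) = (1+o(1)) \max\Bigl\{\Delta(G),\
\frac{n_An_B\,p}{2\log_b(np)}\Bigr\}.
\]
\end{theorem}

\noindent
Together with~\cite{FKS}, Theorem~\ref{thm:general} covers every $p$ bounded
away from $1$. Its two terms cross at $np = (1+o(1))\sqrt{2\log n}$.
Theorem~\ref{thm:bipartite} replaces the a.a.s.\ bound
$\chi'_s(G) \leq \Delta_A\Delta_B$, proved in~\cite{DHJKV} for constant $p$, by
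an asymptotic formula. For $\log n \ll np \ll n$ that formula reads
$(1+o(1))\,\Delta_A\Delta_B/\log(\Delta_A\Delta_B)$, where $\Delta_A$ and
$\Delta_B$ are the maximum degrees of the two sides.

The method also reaches bounded degrees. Let $G_{n,d}$ denote a uniformly
random $d$-regular graph on $n$ vertices, where $dn$ is even.

\begin{theorem}[random regular graphs]
\label{thm:regular}
For every $\delta > 0$ and every fixed $d \geq d_0(\delta)$, a.a.s.\ as
$n \to \infty$,
\[
(1-\delta)\,\frac{d^2}{2\log d} \leq \chi'_s(G_{n,d})
\leq (1+\delta)\,\frac{d^2}{2\log d}.
\]
\end{theorem}

\noindent
The upper bound is the new part. It matches Mahdian's lower
bound~\cite{Mahdian} for graphs of large girth, and it is half of the bound
$(1+o(1))\,d^2/\log d$ that Bi, Bradshaw, Dhawan, and Xu~\cite{BBDX} proved for
all $K_{t,t}$-free graphs.

We outline the proofs. Put $d = np$. The lower bounds are standard first moment
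estimates for induced matchings; compare~\cite{CDKS}. The difficulty with the
upper bounds is that, in an optimal colouring, a typical pair of vertices is
covered by about $2\log d$ colour classes. Every non-edge is thus needed many
times, and the classes cannot be extracted one after another from fresh
randomness.

We therefore split the edges at random into $d^{\eps}$ \emph{layers}, each with
its own palette. A layer still has enough edges to contain induced matchings of
almost the largest size. However, a pair of vertices is now unlikely to be
covered by even one class of a given palette. Once a layer is fixed, the
remaining edges impose weak, independent constraints on its colouring, and we
run a second moment argument on colourings of the whole layer. Negative
association reduces the computation to the overlap of just two colour classes.
The resulting probability of success is exponentially small, and we amplify it
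by concentration, an idea due to Frieze~\cite{Frieze}. The few edges left over
are coloured greedily. Colouring random sparse pieces with disjoint palettes is
a common device, used for worst-case strong edge-colouring
in~\cite{LYZ,Wang}. Conditioning on regularity after proving a very small
failure probability is also known; see~\cite{KSVW}.

\paragraph{Organisation.}
Section~\ref{sec:tools} collects the probabilistic tools.
Section~\ref{sec:problem} puts the models in a common setting and shows that a
few uncoloured edges are harmless. Section~\ref{sec:layer} colours one layer and
then combines the layers. Section~\ref{sec:binomial} proves
Theorems~\ref{thm:general} and~\ref{thm:bipartite}, and
Section~\ref{sec:regular} proves Theorem~\ref{thm:regular}.
Section~\ref{sec:overlap} proves the overlap bound used in
Section~\ref{sec:layer}.

\section{Probabilistic tools: recap}
\label{sec:tools}

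\subsection{Tail bounds}

Let $Y$ be a sum of independent Bernoulli variables. Chernoff's bound states
that
\begin{equation}
\label{eq:chernoff}
\Pr[Y \geq x] \leq e^{-\mu}(e\mu/x)^x
\qquad\text{if } \E Y \leq \mu \leq x.
\end{equation}
The same expression bounds $\Pr[Y \leq x]$ if $0 < x \leq \mu \leq \E Y$.

\subsection{Negative association}

The indicators of a balls-and-bins experiment are negatively
associated~\cite{DR}. We use the following consequence.

\begin{lemma}[decoupling of colour classes]
\label{lem:na}
Assign each element of a finite set $E$ independently and uniformly to one of
the classes $A_1,\dots,A_K$. If $g\colon 2^E \to [0,\infty)$ is increasing
under inclusion, then $\E\prod_{j=1}^K g(A_j) \leq (\E\, g(A_1))^K$.
\end{lemma}

\subsection{Concentration of a minimum}

Let $f$ be a function of finitely many independent variables, and let $f'_i$ be
its value after the $i$th variable is resampled. The symmetrised modified
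logarithmic Sobolev inequality~\cite[Theorem~6.15]{BLM} states that for every
real $\lambda$,
\begin{equation}
\label{eq:lsi}
\lambda\,\E[fe^{\lambda f}] - \E[e^{\lambda f}]\log\E[e^{\lambda f}]
\leq \sum_i \E\bigl[e^{\lambda f}\,\Psi\bigl(\lambda(f'_i-f)_+\bigr)\bigr],
\qquad \Psi(x) := x(e^x-1).
\end{equation}

\begin{lemma}[amplification]
\label{lem:amplify}
Let $x_1,\dots,x_N$ be independent Bernoulli variables of mean $p$. Let
$\mathcal{W}$ be a finite non-empty set of non-negative vectors, each satisfying
$p\sum_i w_i^2e^{w_i} \leq V$, and put
$f := \min_{w\in\mathcal{W}}\sum_i w_ix_i$. If $0 < t \leq 2V$ and
$\Pr[f=0] > e^{-t^2/4V}$, then $\Pr[f \geq 2t] \leq e^{-t^2/4V}$.
\end{lemma}

\begin{proof}
Given $x$, let $w$ attain the minimum. We can have $f'_i > f$ only when the
resampled value is $1$, and then $f'_i - f \leq w_i$. For $|\lambda| \leq 1$
and $0 \leq u \leq w_i$ we have $\Psi(\lambda u) \leq \lambda^2w_i^2e^{w_i}$.
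So the right side of~\eqref{eq:lsi} is at most $\lambda^2V\,\E e^{\lambda f}$.
Equivalently, $\lambda^{-1}\log\E e^{\lambda f}$ has derivative at most $V$.
This function tends to $\E f$ as $\lambda \to 0$, and hence
$\log\E e^{\lambda(f-\E f)} \leq \lambda^2V$ for $|\lambda| \leq 1$.

Taking $\lambda = \pm t/2V$ shows that each of the events $f \geq \E f+t$ and
$f \leq \E f-t$ has probability at most $e^{-t^2/4V}$. The second bound and the
hypothesis force $\E f < t$, and the first bound finishes the proof.
\end{proof}

\subsection{The configuration model}

Give each of $n$ vertices $d$ points, and pair the points uniformly at random.
For fixed $d$, the resulting multigraph is simple with probability bounded away
from $0$, and conditioned on being simple it is $G_{n,d}$~\cite{Bol80}. Thus
a.a.s.\ statements pass from this model to $G_{n,d}$. It also follows that
there are $\Theta_d\bigl((dn-1)!!/d!^{\,n}\bigr)$ labelled $d$-regular graphs.
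By Stirling's formula, for fixed large $d$ and $n$ large,
\begin{equation}
\label{eq:regular-prob}
\Pr[G(n,d/n) \text{ is $d$-regular}]
= e^{o(n)}\bigl(d^de^{-d}/d!\bigr)^n \geq e^{-n\log d}.
\end{equation}

\section{Strong edge-colouring and a reduction to partial colourings}
\label{sec:problem}

\subsection{A common setting}

Let $\Gamma$ be a graph on $n$ vertices that is either complete, or complete
bipartite with aspect ratio at most $C_{\mathrm{ar}}$. Put $h := 2$ in the first
case and $h := 1$ in the second. Let $\Gamma_p$ keep each edge of $\Gamma$
independently with probability $p \leq p_0$. Set
\[
d := np, \qquad \ell := \log d, \qquad \beta := \log b, \qquad
m := p\,|E(\Gamma)|, \qquad \kappa := \frac{h\beta m}{2\ell}.
\]
Then $\kappa$ is the second term of the maximum in Theorem~\ref{thm:general} or
Theorem~\ref{thm:bipartite}, according to the choice of $\Gamma$. When treating
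$G_{n,d}$ we take $\Gamma = K_n$, $p = d/n$ and $p_0 = 1/2$.

Throughout, $\eps \in (0,1/10)$ is fixed and $d$ is sufficiently large. Implicit
constants depend only on $\eps$, $p_0$ and $C_{\mathrm{ar}}$, and $\Ot(x)$ means
$O(x\ell^C)$ for such a constant $C$. We have $\beta = \Theta(p)$,
$m = \Theta(nd)$ and $\kappa = \Theta(d^2/\ell)$.

\subsection{Thin graphs}

Call a subgraph $G$ of $\Gamma$ \emph{thin} if every vertex set $S$ spans at
most $|S|(8p|S|+5\ell)$ edges of $G$. Subgraphs of thin graphs are thin.

\begin{lemma}[random graphs are thin]
\label{lem:thin}
If $d \to \infty$, then a.a.s.\ $\Gamma_p$ is thin. If $d$ is fixed and large,
then a.a.s.\ $G_{n,d}$ is thin.
\end{lemma}

\begin{proof}
Let $|S| = s$. In $\Gamma_p$, the number of edges inside $S$ is binomial with
mean at most $\tfrac54ps^2$. In the configuration model the required bound is
automatic for $s > n/10$. For $s \leq n/10$, reveal the partners of the points
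of $S$ one at a time. Each of the at most $ds$ steps creates an edge inside $S$
with conditional probability at most $ds/(dn-2ds) \leq \tfrac54 s/n$. So the
edge count is dominated by a binomial variable of mean $\tfrac54ps^2$.

Put $x := ps$ and $t := 8x+5\ell$. By~\eqref{eq:chernoff} and
$\binom ns \leq (ed/x)^s$, the probability that some set of size $s$ spans more
than $ts$ edges is at most
\[
\Bigl[\frac{ed}{x}\Bigl(\frac{5ex}{4t}\Bigr)^{t}\Bigr]^s
\leq \Bigl[d\Bigl(\frac{5ex}{4t}\Bigr)^{t-1}\Bigr]^s
\leq \bigl[d\,2^{-4\ell}\bigr]^s \leq d^{-s}.
\]
The sum over $s$ tends to $0$ if $d \to \infty$. For fixed $d$ and $s$, the
middle expression tends to $0$ as $n \to \infty$, so the sum tends to $0$ by
dominated convergence.
\end{proof}

\subsection{Colouring the leftover edges}

For $F \subseteq E(G)$, let $\chi'_s(F;G)$ be the least number of induced
matchings of $G$ that partition $F$, and let $V(F)$ be the set of endpoints of
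edges of $F$.

\begin{lemma}[greedy completion]
\label{lem:greedy}
Let $G$ be thin, let $F \subseteq E(G)$, and fix $c \in (0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|V(F)| \leq n/d$ and every vertex meets at most $\tau$ edges of $F$,
then $\chi'_s(F;G) = O(\tau\ell)$.
\item If $|F| \leq 3nd^{1-c}$ and every vertex of $V(F)$ has degree at most $3d$
in $G$, then $\chi'_s(F;G) = O(d^{2-c/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both hypotheses pass to subsets of $F$. By greedy colouring, it therefore
suffices to bound the average number of edges of $F$ with which an edge of $F$
conflicts. Let $a_v$ be the number of edges of $F$ at $v$. For any two
conflicting edges there are adjacent vertices $u$ and $v$, with $u$ on the first
edge and $v$ on the second. So this average is at most
\[
\frac{2}{|F|}\sum_{uv\in E(G)} a_ua_v.
\]
By thinness, every subgraph of $G[S]$ has a vertex of degree at most
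$t(S) := 2(8p|S|+5\ell)$. Hence $G[S]$ has an orientation with out-degrees at
most $t(S)$, and
\begin{equation}
\label{eq:oriented}
\sum_{uv\in E(G[S])} a_ua_v \leq 2|F|\,t(S)\max_v a_v.
\end{equation}

For~(a), take $S = V(F)$, so that $t(S) = O(\ell)$.

For~(b), take $S = \{v : a_v > d^{1-c/2}\}$. Then $|S| \leq 6nd^{-c/2}$ and
$t(S) = O(d^{1-c/2})$, so the sum in~\eqref{eq:oriented} is
$O(|F|\,d^{2-c/2})$. The edges of $G$ with an endpoint outside $S$ contribute at
most $\sum_u a_u\cdot 3d\cdot d^{1-c/2} = 6|F|\,d^{2-c/2}$.
\end{proof}

\section{A bound for one layer}
\label{sec:layer}

\subsection{Admissible layers}

We use $T$ layers, each of maximum degree at most $D$ and with $K$ colours, and
we aim for colour classes of size $k$. The parameters are
\[
k := \Bigl\lfloor\frac{2(1-\eps)\ell}{h\beta}\Bigr\rfloor, \qquad
T := \lceil d^{\eps}\rceil, \qquad
D := \frac{2d}{T}, \qquad
K := \Bigl\lceil\frac{(1+2\eps)m}{Tk}\Bigr\rceil.
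\]
Then $k = \Theta(n\ell/d)$, $k = \Omega(\ell)$, $\beta k \leq 2\ell$ and
$TK \leq (1+4\eps)\kappa$. Moreover,
\begin{equation}
\label{eq:sizes}
K = \Theta(d^{2-\eps}/\ell), \qquad kK = \Theta(nD), \qquad
D/K = \Ot(1/d), \qquad D^2/K = \Ot(d^{-\eps}).
\end{equation}
Call a subgraph $H$ of $\Gamma$ \emph{admissible} if it is thin,
$\Delta(H) \leq D$ and $|E(H)| \leq (1+\eps)m/T$.

\begin{proposition}[one layer]
\label{prop:layer}
There is $c = c(\eps,p_0,C_{\mathrm{ar}}) \in (0,1)$ with the following
property. Let $H$ be a fixed admissible graph, and let $R \sim \Gamma_p$. With
probability at least $1-e^{-n\sqrt d}$, all but at most $nDd^{-c}$ edges of $H$
can be partitioned into at most $K$ induced matchings of $H \cup R$.
\end{proposition}

\subsection{A random assignment of colours}
\label{sec:assignment}

Fix an admissible $H$ and an ordering of its edges. Given
$\varphi\colon E(H) \to [K]$, prune each class $\varphi^{-1}(i)$ as follows.
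Delete every edge that conflicts in $H$ with another edge of the class. If more
than $k$ edges remain, keep only the first $k$. The result is an induced
matching $M_i(\varphi)$ of $H$ with at most $k$ edges. Let $u(\varphi)$ be the
total number of deleted edges.

For $xy \in E(\Gamma)\setminus E(H)$, put
\[
w_\varphi(xy) := |\{i : x,y \in V(M_i(\varphi))\}|,
\]
and let $F_\varphi$ be the set of such pairs with $w_\varphi(xy) > 0$. The
pruned classes remain induced matchings in $H \cup R$ exactly when $R$ avoids
$F_\varphi$.

\begin{lemma}[cost of a random assignment]
\label{lem:assignment}
If $\varphi$ is uniformly random, then
\[
\E\,u(\varphi) \leq nD\,d^{-\Omega(1)}
\qquad\text{and}\qquad
p\,\E\sum_{xy} w_\varphi(xy)^2e^{w_\varphi(xy)} = \Ot(nD).
\]
\end{lemma}

\begin{proof}
An edge is deleted only if a conflicting edge of $H$ has its colour, or if at
least $k$ other edges have its colour. The first event has probability at most
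$2D^2/K = \Ot(d^{-\eps})$. Since $|E(H)|/K \leq k(1+\eps)/(1+2\eps)$, the second
has probability $e^{-\Omega(k)} = d^{-\Omega(1)}$ by~\eqref{eq:chernoff}. This
proves the first bound.

Fix $xy \notin E(H)$, and write $w = w_\varphi(xy)$. For $j$ given colours to
appear at both $x$ and $y$, some $2j$ distinct edges must receive prescribed
colours. Hence
\[
\E\binom wj \leq \binom Kj (D/K)^{2j} \leq (D^2/K)^j/j!.
\]
It follows that
\[
\E[w^2e^w] \leq \E[e^{3w}]-1 \leq \exp\bigl((e^3-1)D^2/K\bigr)-1 = O(D^2/K).
\]
Summing over the pairs gives $O(pn^2D^2/K) = O(nD\cdot dD/K) = \Ot(nD)$.
\end{proof}

\subsection{An overlap bound}
\label{sec:overlap-statement}

For the second moment we must count the pairs of $F_\varphi$ that lie inside a
class of another assignment. We use an upper bound that is monotone in that
class. For $A \subseteq E(H)$ and $S := V(A)$, define
\begin{gather*}
y_i := |\{e \in \varphi^{-1}(i) : e \cap S \neq \emptyset\}|, \qquad
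z_i := \sum_{e\in\varphi^{-1}(i)} |e\cap S|, \\
\xi_i := \min\bigl\{2y_i(y_i-1),\ \tfrac12hkz_i\bigr\}, \qquad
X_\varphi(A) := \min\Bigl\{2k^2,\ \sum_{i=1}^K \xi_i\Bigr\}.
\end{gather*}
The function $X_\varphi$ is increasing in $A$.

At most $\xi_i$ edges of $\Gamma$ outside $H$ lie inside
$S \cap V(M_i(\varphi))$. Indeed, the endpoints of such an edge belong to
different edges of $M_i(\varphi)$, which gives the bound $4\binom{y_i}{2}$.
Also, any $z$ vertices of $V(M_i(\varphi))$ span at most $hkz/2$ edges of
$\Gamma$. In the complete case this holds because $z \leq 2k$, and in the
bipartite case because at most $k$ of the vertices lie on each side.

Consequently, any set of at most $2k$ vertices of $V(A)$ contains at most
$X_\varphi(A)$ pairs of $F_\varphi$. Applying this to the pruned classes of a
second assignment $\psi$ gives
\begin{equation}
\label{eq:overlap}
|F_\varphi \cap F_\psi| \leq \sum_{j=1}^K X_\varphi(\psi^{-1}(j)).
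\end{equation}

Let $A$ contain each edge of $H$ independently with probability $1/K$, and put
\[
g(\varphi) := \E_A\, e^{\beta X_\varphi(A)} \geq 1.
\]
The following estimate is proved in Section~\ref{sec:overlap}.

\begin{lemma}[overlap bound]
\label{lem:overlap}
If $\varphi$ is uniformly random, then $\log\E\,g(\varphi) = \Ot(kd^{-\eps})$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
By Jensen's inequality and Lemma~\ref{lem:overlap}, the non-negative variable
$\log g(\varphi)$ has mean $\Ot(kd^{-\eps})$. Apply Markov's inequality to this
variable and to the two variables of Lemma~\ref{lem:assignment}. We obtain a set
$\Phi$, containing at least half of all assignments, such that every
$\varphi \in \Phi$ satisfies
\[
u(\varphi) \leq nDd^{-\Omega(1)}, \qquad
p\sum_{xy} w_\varphi(xy)^2e^{w_\varphi(xy)} \leq V, \qquad
\log g(\varphi) = \Ot(kd^{-\eps}).
\]
Here $V := nD\ell^C$ for a suitable constant $C \geq 0$. The set $\Phi$ does not
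depend on $R$.

\emph{Second moment.} Define a function of $R$ by
\[
Z := \E_\varphi\Bigl[\one[\varphi\in\Phi]\,
\one[E(R)\cap F_\varphi = \emptyset]\,e^{\beta|F_\varphi|}\Bigr].
\]
The graph $R$ avoids a set $F$ of edges of $\Gamma$ with probability
$e^{-\beta|F|}$. So $\E Z \geq 1/2$, and for independent uniform $\varphi$ and
$\psi$,
\[
\E Z^2 = \E_{\varphi,\psi}\Bigl[\one[\varphi,\psi\in\Phi]\,
e^{\beta|F_\varphi\cap F_\psi|}\Bigr]
\leq \max_{\varphi\in\Phi}\ \E_\psi\prod_{j=1}^K
e^{\beta X_\varphi(\psi^{-1}(j))}
\leq \max_{\varphi\in\Phi} g(\varphi)^K.
\]
The first inequality is~\eqref{eq:overlap}, and the second is
Lemma~\ref{lem:na}. By Cauchy--Schwarz and~\eqref{eq:sizes},
\begin{equation}
\label{eq:positive}
\Pr[Z>0] \geq \frac{(\E Z)^2}{\E Z^2}
\geq \tfrac14\exp\bigl(-\Ot(nDd^{-\eps})\bigr).
\end{equation}

\emph{Amplification.} Put
\[
f(R) := \min_{\varphi\in\Phi}\ \sum_{xy\in E(R)\setminus E(H)} w_\varphi(xy),
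\qquad t := nDd^{-\eps/4}.
\]
Then $Z > 0$ implies $f(R) = 0$. Also $t \leq 2V$ and
\[
\frac{t^2}{4V} = \frac{nDd^{-\eps/2}}{4\ell^C}.
\]
This quantity is at least $n\sqrt d$, and by~\eqref{eq:positive} it exceeds
$-\log\Pr[f=0]$. Lemma~\ref{lem:amplify} now gives $f(R) < 2t$ with probability
at least $1-e^{-n\sqrt d}$.

On this event, let $\varphi$ attain the minimum. For each edge
$xy \in E(R)\setminus E(H)$ and each class $M_i(\varphi)$ covering both $x$ and
$y$, delete the edge of that class at $x$. What remains of each class is an
induced matching of $H \cup R$. At most $u(\varphi)+2t$ edges of $H$ are left
out, and this is at most $nDd^{-c}$ for a suitable constant $c$.
\end{proof}

\subsection{Combining the layers}

A \emph{layering} of $G$ is a partition of its edges into spanning subgraphs
$G_1,\dots,G_T$. In a \emph{random layering}, each edge chooses its layer
independently and uniformly. Obtain $H_j$ from $G_j$ by deleting all edges at
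vertices whose degree in $G_j$ exceeds $D$, and put $R_j := G - E(G_j)$.

The layering is \emph{balanced} if $|E(G_j)| \leq (1+\eps)m/T$ for all $j$ and
at most $n$ edges of $G$ lie in no $H_j$. It \emph{fails} if, for some $j$, the
graph $H_j$ is admissible but the partition described in
Proposition~\ref{prop:layer} does not exist for $H = H_j$ and $R = R_j$.

\begin{lemma}[layering]
\label{lem:layering}
Let $c$ be as in Proposition~\ref{prop:layer}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $G \sim \Gamma_p$, a random layering fails with probability at most
$Te^{-n\sqrt d}$.
\item For $G \sim \Gamma_p$ with $d \to \infty$, a random layering is a.a.s.\
balanced. For fixed large $d$ and $n$ large, a random layering of any
$d$-regular graph is balanced with probability at least $1/2$.
\item If a thin graph $G$ has a balanced layering that does not fail, then all
but at most $3nd^{1-c}$ of its edges can be partitioned into at most
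$(1+4\eps)\kappa$ induced matchings of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), condition on $G_j$, which determines $H_j$. Each edge of $\Gamma$
outside $G_j$ then belongs to $R_j$ independently, with probability
$(p-p/T)/(1-p/T) \leq p$. So we can couple $R_j$ to lie inside a copy of
$\Gamma_p$. Deleting edges from $R$ preserves the conclusion of
Proposition~\ref{prop:layer}, and a union bound over $j$ gives~(a).

For~(b), in both cases $|E(G_j)|$ is binomial with mean $(1+o(1))m/T$. So it
exceeds $(1+\eps)m/T$ for some $j$ with probability at most
$Te^{-\Omega(nD)} = o(1)$. Given that an edge lies in $G_j$, the number of other
edges of $G_j$ at either endpoint is binomial with mean at most $D/2$.
By~\eqref{eq:chernoff}, the expected number of edges lying in no $H_j$ is
therefore at most $nde^{-\Omega(D)}$. Markov's inequality gives~(b).

For~(c), every $H_j$ is admissible. Each edge of $G_j$ outside $H_j$ has an
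endpoint that is isolated in $H_j$. Hence a subset of $E(H_j)$ that is an
induced matching of $H_j \cup R_j$ is also an induced matching of $G$. Taking
the partitions for all $j$ uses at most $TK \leq (1+4\eps)\kappa$ matchings and
omits at most $n+TnDd^{-c} \leq 3nd^{1-c}$ edges.
\end{proof}

\section{The binomial models}
\label{sec:binomial}

We prove Theorems~\ref{thm:general} and~\ref{thm:bipartite} together. Let
$G \sim \Gamma_p$ with $d \geq (\log n)^{1/3}$. By passing to subsequences, we
may assume that either $d \geq (\log n)^{2/3}$ for all $n$ (the \emph{upper
range}), or $d < (\log n)^{2/3}$ for all $n$ (the \emph{lower range}).

\subsection{A lower bound}

\begin{lemma}[first moment bound]
\label{lem:lower}
A.a.s.\ $\chi'_s(G) \geq (1-2\eps)\kappa$.
\end{lemma}

\begin{proof}
Let $r := \lceil 2(1+\eps)\ell/(h\beta)\rceil+1$. A matching of $\Gamma$ with
$r$ edges spans $hr(r-1)$ further edges of $\Gamma$. Since $m/r = O(d^2)$, the
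expected number of induced matchings of $G$ with $r$ edges is at most
\[
\binom{|E(\Gamma)|}{r}p^re^{-h\beta r(r-1)}
\leq \Bigl(\frac{em}{r}\,d^{-2-2\eps}\Bigr)^r = o(1).
\]
A.a.s.\ $|E(G)| = (1+o(1))m$, and so
$\chi'_s(G) \geq |E(G)|/r \geq (1-2\eps)\kappa$.
\end{proof}

\subsection{Vertices of large degree}

Call a vertex \emph{large} if its degree exceeds $3d$, and a \emph{hub} if its
degree exceeds $\tau$. In the upper range we set $\tau := 3d^{3/2}$. In the
lower range we set
\[
s := \frac{\log n}{\log\bigl((\log n)/d\bigr)}, \qquad \tau := s/\ell^2.
\]
In both ranges every hub is large.

\begin{lemma}[large vertices and hubs]
\label{lem:hubs}
A.a.s.\ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $n/d$ vertices lie within distance $3$ of a large vertex.
\item In the upper range there are no hubs.
\item In the lower range, $\Delta(G) \geq (1-\eps)s$. Moreover, for every hub
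$v$, the hubs within distance $3$ of $v$, including $v$, have total degree at
most $(1+\eps)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0 \leq j \leq 3$, the expected number of paths of length $j$ starting at a
large vertex is at most $nd^j\Pr[\Bin(n,p) \geq 3d-1] \leq nd^3e^{-d}$. Markov's
inequality gives~(a).

In the upper range, $\tau \geq 3\log n$ and $\tau \geq e^2d$. So a given vertex
is a hub with probability at most $e^{-\tau} \leq n^{-3}$, which gives~(b).

In the lower range we have $\ell = \Theta(\log\log n)$,
$\log(s/d) = \Theta(\ell)$ and $s\log(s/d) = (1+o(1))\log n$. The graph $\Gamma$
contains a complete bipartite graph whose sides both have size $n' = \Omega(n)$.
The vertices of one side have independent degrees into the other. Each of these
degrees equals $x := \lceil(1-\eps)s\rceil$ with probability at least
\[
(n'p/x)^x(1-p)^{n'} = n^{-1+\eps+o(1)}.
\]
Hence a.a.s.\ $\Delta(G) \geq x$.

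Suppose that the last assertion of~(c) is false for a hub $v$. Since hubs have
degree above $s/\ell^2$, some set of at most $2\ell^2$ hubs within distance $3$
of $v$ already has total degree above $(1+\eps)s$. These hubs lie in a tree of
$G$ with $r \leq 6\ell^2$ vertices. At least $x' := (1+\eps)s-36\ell^4$ edges of
$G$ leave the vertex set of this tree. By Cayley's formula
and~\eqref{eq:chernoff}, the expected number of such trees is at most
\[
\sum_{r\leq 6\ell^2} n^rr^rp^{r-1}\Bigl(\frac{erd}{x'}\Bigr)^{x'}
\leq n\,e^{O(\ell^3)}\,n^{-1-\eps+o(1)} = o(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:bipartite}]
The lower bounds follow from Lemma~\ref{lem:lower} and the trivial inequality
$\chi'_s(G) \geq \Delta(G)$.

For the upper bounds, Lemmas~\ref{lem:thin} and~\ref{lem:layering} show that
a.a.s.\ $G$ is thin and has a partial strong edge-colouring with at most
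$(1+4\eps)\kappa$ colours that omits at most $3nd^{1-c}$ edges. Assume also the
conclusions of Lemma~\ref{lem:hubs}.

Let $F^*$ be the set of edges with an endpoint within distance $2$ of a large
vertex, and erase their colours. Partition the uncoloured edges into three sets:
\begin{itemize}
\item $F_0$, the uncoloured edges outside $F^*$;
\item $F_1$, the edges of $F^*$ that meet no hub;
\item $F_2$, the edges that meet a hub.
\end{itemize}
By Lemma~\ref{lem:greedy}(b), we can colour $F_0$ with
$O(d^{2-c/2}) = o(\kappa)$ new colours. By Lemma~\ref{lem:hubs}(a) and
Lemma~\ref{lem:greedy}(a), we can colour $F_1$ with $O(\tau\ell)$ further new
colours. This number is $o(\kappa)$ in the upper range and $o(s)$ in the lower
range. In the upper range $F_2$ is empty, so $\chi'_s(G) \leq (1+5\eps)\kappa$.

In the lower range, consider an edge at a hub $v$. Every edge conflicting with
it has an endpoint within distance $2$ of $v$, and so belongs to $F^*$. Thus
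$F_2$ may reuse the colours of the original partial colouring. Furthermore, a
conflicting edge of $F_2$ meets a hub within distance $3$ of $v$. By
Lemma~\ref{lem:hubs}(c), we can colour $F_2$ greedily with at most $(1+\eps)s$
colours. Altogether,
\[
\chi'_s(G) \leq \max\{(1+4\eps)\kappa,\ (1+\eps)s\}+o(\kappa+s)
\leq (1+5\eps)\max\{\kappa,\Delta(G)\},
\]
where the last step uses $\Delta(G) \geq (1-\eps)s$. Since $\eps$ was arbitrary,
both theorems follow.
\end{proof}

\section{Random regular graphs}
\label{sec:regular}

In this section $d$ is fixed and large, and $n \to \infty$. Thus
$\kappa = (1+o(1))\,d^2/(2\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\emph{Upper bound.} Conditioned on being $d$-regular, $G(n,d/n)$ is distributed
as $G_{n,d}$. By Lemma~\ref{lem:layering}(a) and~\eqref{eq:regular-prob}, a
random layering of $G_{n,d}$ fails with probability at most
$Te^{-n\sqrt d+n\ell} = o(1)$. So a.a.s.\ $G_{n,d}$ is a graph for which the
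conditional probability of failure is below $1/2$. By
Lemma~\ref{lem:layering}(b), such a graph has a balanced layering that does not
fail. By Lemma~\ref{lem:thin}, $G_{n,d}$ is also a.a.s.\ thin.
Lemma~\ref{lem:layering}(c) and Lemma~\ref{lem:greedy}(b) now give
\[
\chi'_s(G_{n,d}) \leq (1+4\eps)\kappa+O(d^{2-c/2})
\leq (1+5\eps)\,\frac{d^2}{2\ell}.
\]

\emph{Lower bound.} Let $r := \lceil(1+\eps)n\ell/d\rceil$, and fix a set $S$ of
$2r$ vertices in the configuration model. Repeatedly reveal the partner of an
unpaired point of $S$. Suppose that $i$ steps have created at most $r$ edges
inside $S$. Then at least $(2d-1)r-i$ points of $S$ are unpaired. So for
$i < (2d-1)r$, the next step creates an edge inside $S$ with conditional
probability at least $((2d-1)r-i-1)/(dn)$.

The probability that $S$ spans at most $r$ edges is therefore at most
$\Pr[Y \leq r]$, where $Y$ is a sum of independent Bernoulli variables with
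\[
\E Y = \frac{1}{dn}\binom{(2d-1)r}{2} \geq (2+\eps)r\ell.
\]
By the lower-tail form of~\eqref{eq:chernoff}, this probability is at most
$(9\ell d^{-2-\eps})^r$. There are $\binom{n}{2r} \leq d^{2r}$ choices of $S$,
and $(9\ell d^{-\eps})^r = o(1)$. So a.a.s.\ $G_{n,d}$ has no induced matching
with $r$ edges, and
\[
\chi'_s(G_{n,d}) \geq \frac{dn/2}{r-1} \geq \frac{d^2}{2(1+\eps)\ell}.
\]
Taking $\eps \leq \delta/5$ completes the proof.
\end{proof}

\section{The overlap bound}
\label{sec:overlap}

It remains to prove Lemma~\ref{lem:overlap}. We use the notation of
Section~\ref{sec:overlap-statement}. The point is to exchange the two
expectations: once $A$ is fixed, the colour classes of $\varphi$ decouple, and
it is enough to treat one of them.

\subsection{A single colour class}

\begin{lemma}[overlap of two classes]
\label{lem:single}
Fix $A \subseteq E(H)$ with $|A| \leq \ell k$. If $\varphi$ is uniformly random,
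then
\[
\log\E_\varphi\, e^{\beta\xi_1} = \Ot(k/d^2).
\]
\end{lemma}

\begin{proof}
Let $S = V(A)$, so that $|S| \leq 2\ell k$. Since $H$ is thin and
$pk = O(\ell)$, we have $|E(H[S])| = \Ot(k)$. Let $E_S$ be the set of edges of
$H$ meeting $S$. The set $B := \varphi^{-1}(1)\cap E_S$ contains each edge of
$E_S$ independently with probability $1/K$. Write $y := y_1 = |B|$. We split the
expectation at
\[
y_0 := \lceil kd^{-\eps/2}+12/\eps\rceil.
\]

\emph{Large overlaps.} The choice of $k$ gives
$e^{\beta hk/2} \leq d^{1-\eps}$. Using $\xi_1 \leq hkz_1/2$, we obtain
\[
e^{\beta\xi_1} \leq \prod_{e\in B} d^{(1-\eps)|e\cap S|}.
\]
By~\eqref{eq:sizes},
\[
\Lambda := \frac1K\sum_{e\in E_S} d^{(1-\eps)|e\cap S|}
\leq \frac{|S|D}{K}\,d^{1-\eps}+\frac{|E(H[S])|}{K}\,d^{2-2\eps}
= \Ot(kd^{-\eps}).
\]
In particular $e\Lambda/y_0 \leq \tfrac12d^{-\eps/3}$. The set $B$ equals a
given set of $j$ edges with probability at most $K^{-j}$, so
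\begin{equation}
\label{eq:large}
\E\bigl[e^{\beta\xi_1}\one[y\geq y_0]\bigr]
\leq \sum_{j\geq y_0}\frac{\Lambda^j}{j!}
\leq \sum_{j\geq y_0}\Bigl(\frac{e\Lambda}{y_0}\Bigr)^j
\leq d^{-\eps y_0/3} \leq d^{-4}.
\end{equation}

\emph{Small overlaps.} For an integer $j \geq 0$, put
$\bar\jmath := \min(j,y_0)$ and $Q(j) := 2\bar\jmath(\bar\jmath-1)$. The
function $Q$ is increasing, and $Q(j+2) \leq Q(j)+8y_0$. When $y < y_0$ we have
$\xi_1 \leq Q(y)$. Put
\[
\mu := \E y \leq |S|D/K = \Ot(k/d), \qquad
M(\theta) := \E\,e^{\theta Q(y)} \quad (0\leq\theta\leq\beta).
\]
The product $y(y-1)$ counts ordered pairs of distinct edges of $B$. Conditioning
on two given edges lying in $B$ increases $y$ by at most $2$. Hence
\[
M'(\theta) \leq 2\,\E\bigl[y(y-1)e^{\theta Q(y)}\bigr]
\leq 2\mu^2\,\E\,e^{\theta Q(y+2)}
\leq 2\mu^2e^{8\beta y_0}M(\theta).
\]
Now $\beta k \leq 2\ell$ and $\beta = O(1)$, so $\beta y_0 = O(1)$. Integrating
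from $M(0) = 1$ gives
\[
\log M(\beta) = O(\beta\mu^2) = \Ot(\beta k^2/d^2) = \Ot(k/d^2).
\]
By~\eqref{eq:large}, we have
$\E e^{\beta\xi_1} \leq M(\beta)+d^{-4} \leq M(\beta)e^{d^{-4}}$, and the lemma
follows.
\end{proof}

\subsection{All colour classes}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
We have $\E\,g(\varphi) = \E_A\E_\varphi\,e^{\beta X_\varphi(A)}$.

Fix $A$ with $|A| \leq \ell k$. Each $\xi_i$ is the same increasing function of
the class $\varphi^{-1}(i)$. By Lemmas~\ref{lem:na} and~\ref{lem:single},
\[
\E_\varphi\,e^{\beta X_\varphi(A)}
\leq \E_\varphi\prod_{i=1}^K e^{\beta\xi_i}
\leq \bigl(\E_\varphi\,e^{\beta\xi_1}\bigr)^K
\leq \exp\bigl(\Ot(kK/d^2)\bigr) = \exp\bigl(\Ot(kd^{-\eps})\bigr).
\]

For larger $A$ we use $e^{\beta X_\varphi(A)} \leq e^{2\beta k^2} \leq d^{4k}$.
Since $\E|A| \leq k$, the bound~\eqref{eq:chernoff} gives
$\Pr[|A| > \ell k] \leq (e/\ell)^{\ell k}$. These sets therefore contribute at
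most $d^{k(5-\log\ell)} \leq 1/d$. Hence
\[
\E\,g(\varphi) \leq \exp\bigl(\Ot(kd^{-\eps})\bigr)+1/d
\leq \exp\bigl(\Ot(kd^{-\eps})\bigr). \qedhere
\]
\end{proof}

\end{document}
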